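\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\Diamond$}}
\let\eps\varepsilon
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title[A dichotomy for pure pairs]{Erd\H{o}s-Hajnal properties with one linear side:\\ a dichotomy for hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two disjoint vertex subsets $A,B$ a pure pair if all or none of the edges between them are present. We prove that every hereditary class of graphs $\Cc$ satisfies exactly one of the following:
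\begin{itemize}
\item every large $n$-vertex graph in $\Cc$ has a pure pair with $|A|=\Omega(n)$ and $|B|\ge\exp(\Omega((\log n)^{1/9}))$; or
\item for every $\eps>0$, there are arbitrarily large graphs in $\Cc$ in which every pure pair with $|A|\ge\eps n$ has $|B|=O(\log n)$.
\end{itemize}
The second case occurs precisely when $\Cc$ contains, up to complementation, all graphs that can be oriented without a transitive triangle. In the first case, the exponent $1/9$ cannot be raised above $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Pure pairs.}
Two disjoint vertex subsets $A$ and $B$ of a graph form a \emph{pure pair} if either all edges between them are present (the pair is \emph{complete}) or none is (the pair is \emph{anticomplete}). A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and a class is \emph{hereditary} if it is closed under isomorphism and taking induced subgraphs. Erd\H{o}s, Hajnal and Pach~\cite{EHP} proved that $n$-vertex $H$-free graphs have pure pairs with both sides of size $n^{\Omega(1)}$. If both sides can be taken of linear size, then a class is said to have the \emph{strong Erd\H{o}s-Hajnal property}. This is rare. By a theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}, a class defined by finitely many forbidden induced subgraphs has this property if and only if it omits a forest and the complement of a forest.

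Bria\'nski, Micek, Pilipczuk and Seweryn~\cite{BMPS} found that classes derived from sparse graphs behave in an intermediate way. Powers of nowhere dense classes, and more generally their First-Order interpretations, need not have the strong Erd\H{o}s-Hajnal property. Nevertheless, one side can be kept linear: there is always a pure pair with $|A|\ge(1/2-\eps)n$ and $|B|\ge n^{1-\eps}$. Scott, Seymour and Spirkl~\cite{SSS} reached a conclusion of the same shape for a quite different reason, namely the exclusion of long subdivisions.

These theorems are instances of a question that makes sense for every hereditary class: \emph{if $A$ is required to be linear, how large can $B$ be made?} Conlon, Fox and Sudakov~\cite{CFS} proposed a uniform answer; we use the formulation from~\cite{CFSSS}.

\begin{conjecture}\label{conj:cfs}
For every graph $H$ there is $\eps>0$ such that every $H$-free graph on $n\ge2$ vertices has a pure pair with $|A|\ge\eps n$ and $|B|\ge\eps n^{\eps}$.
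\end{conjecture}

Chudnovsky, Fox, Scott, Seymour and Spirkl~\cite{CFSSS} confirmed this when both $H$ and its complement are \emph{almost-bipartite}, that is, triangle-free and partitionable into an independent set and a graph of maximum degree at most one. Our goal is to understand the question for all hereditary classes at once.

\subsection*{Our results.}
The answer turns out to be governed by orientations. An oriented triangle is either a directed cycle or \emph{transitive}. We call a graph \emph{triangle-cyclic} if it has an orientation with no transitive triangle. Triangle-free graphs are triangle-cyclic. So are $3$-colorable graphs, as one can orient the edges cyclically between the color classes. The graph $K_4$ is not triangle-cyclic.

\begin{theorem}\label{thm:main}
Let $\Cc$ be a hereditary class of graphs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\Cc$ omits some triangle-cyclic graph and the complement of some triangle-cyclic graph. Then there is $c>0$ such that every sufficiently large $n$-vertex graph in $\Cc$ has a pure pair with
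\[|A|\ge cn\qquad\text{and}\qquad |B|\ge\exp\bigl(c(\log n)^{1/9}\bigr).\]
\item Otherwise, for every $\eps\in(0,1)$ and all sufficiently large $n$, some $n$-vertex graph in $\Cc$ has no pure pair with
\[|A|\ge\eps n\qquad\text{and}\qquad |B|\ge C\eps^{-3}\log n,\]
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus no hereditary class has a growth rate strictly between the two bounds. Moreover, there are exactly two minimal classes with the logarithmic behavior: the triangle-cyclic graphs and their complements. For the class of $H$-free graphs, case (i) applies if and only if both $H$ and its complement are triangle-cyclic. Conjecture~\ref{conj:lsc-placeholder} fails for every other $H$, even with $n^\eps$ replaced by $(\log n)^{1+\eps}$.
\makeatletter\protected@edef\@currentlabel{1}\makeatother\label{conj:lsc-placeholder}

Almost all of the work goes into part (i), which we derive from the following lemma. Here, an $n$-vertex graph is \emph{$\eps$-sparse} if it has at most $\eps n^2/2$ edges.

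\begin{lemma}\label{lem:sparse}
For every triangle-cyclic graph $H$ there is $\eps>0$ such that every sufficiently large $\eps$-sparse $H$-free graph on $n$ vertices has an anticomplete pair with $|A|\ge\eps n$ and $|B|\ge\exp(\eps(\log n)^{1/9})$.
\end{lemma}

Let us explain where the orientation comes from. If there is no such pair, then we can construct two uniformly random vertices $x,y$ that are almost always adjacent, and such that no short message about $x$ reveals anything about $y$. This property holds in one direction only, so we think of $x$ as the tail and of $y$ as the head of an arc. We then prove an information-theoretic regularity lemma for such arcs. Its key step asks the two ends of one arc to sample the rest of a copy of $H$. A common neighbor in a directed triangle can be proposed by the head and accepted by the tail. In a transitive triangle, the two ends might have to agree on a common proposal, and the example behind part (ii) shows that this can be impossible.

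Finally, the bound in part (i) has the right form. Triangle-free graphs fall under (i), and yet the following holds.

\begin{proposition}\label{prop:triangle}
There is a constant $C$ such that for all large $n$, some $n$-vertex triangle-free graph has no pure pair with $|A|\ge Cn/(\log n)^{1/3}$ and $|B|\ge\exp(C(\log n)^{2/3}\log\log n)$.
\end{proposition}

So the best exponent in Theorem~\ref{thm:main}(i) lies between $1/9$ and $2/3$. We do not determine it.

\subsection*{Other related work.}
The closest earlier result is the main theorem of~\cite{CFSSS}. It gives the conclusion of Lemma~\ref{lem:sparse}, with $B$ of polynomial size, for almost-bipartite $H$. Recently, Tomon~\cite{Tomon} studied almost linear anticomplete pairs in degree-bounded classes.

Our counting argument comes from the method of Kelley and Meka~\cite{KM}, as adapted to graphs by Kelley, Lovett and Meka~\cite{KLM} and by Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}. Lemma~\ref{lem:count} below is a variant of the counting lemma of~\cite{FHHK}. Abboud et al.~\cite{AFKLM} gave decompositions of graphs suited to this method. The new ingredient here is a decomposition in which all edges of $H$ are represented simultaneously, although the hypothesis says nothing about pairs of small sets.

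Entropy potentials were used for regularity by Tao~\cite{Tao}. Removing correlations by conditioning on a few samples is the familiar pinning argument, see e.g.~\cite{RT}. The one-way property described above is that of a randomness extractor~\cite{NZ}. The last step in the proof of Proposition~\ref{prop:triangle} is the method of Kleitman and Winston~\cite{KW}.

\subsection*{Organization.}
Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:embed} we prove the embedding lemma that is the core of the paper. We deduce Lemma~\ref{lem:sparse} in Section~\ref{sec:sparse} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:example} contains the construction for Proposition~\ref{prop:triangle}. The counting lemma is proved in Appendix~\ref{app:count}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are natural, and $[h]=\{1,\dots,h\}$. We use two classical results.

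\begin{theorem}[R\"odl~\cite{Rodl}]\label{thm:rodl}
For every graph $H$ and $\eps>0$ there is $\delta>0$ such that every $n$-vertex $H$-free graph has an induced subgraph on at least $\delta n$ vertices that is $\eps$-sparse or has an $\eps$-sparse complement.
\end{theorem}

Let $\Lambda$ be a finite probability space and $d\colon\Lambda^2\to[0,1]$ be symmetric. For a graph $H$ on $[h]$, write $t(H,d)=\E\prod_{ij\in E(H)}d(\chi_i,\chi_j)$, where $\chi_1,\dots,\chi_h\in\Lambda$ are independent. The next statement combines the weak regularity lemma of Frieze and Kannan with its counting lemma.

\begin{theorem}[\cite{FK,Lovasz}]\label{thm:fk}
For every $H$ and $\xi>0$ there is $q$ such that for all $\Lambda$ and $d$ as above, $\Lambda$ has a partition into at most $q$ parts for which $|t(H,d)-t(H,d')|\le\xi$. Here $d'$ is obtained by averaging $d$ over each product of two parts.
\end{theorem}

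All random variables take finitely many values. Two of them are \emph{$\eta$-close} if their laws are at total variation distance at most $\eta$. We say that $\sigma$ is \emph{drawn from} $z$ if it is sampled, using fresh randomness, from a law that depends only on the value of $z$. We write $I$ for mutual information. Besides the chain rule and the data processing inequality, we use the following standard facts; see~\cite{CT}.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} If $\sigma$ is drawn from $(x,z)$, then $I(x;y\mid z)=I(\sigma;y\mid z)+I(x;y\mid z,\sigma)$.
\item\label{I2} If $\sigma_1,\dots,\sigma_r$ are drawn independently from $(x,z)$, then $I(\sigma_1,\dots,\sigma_r;x\mid z)\le\sum_kI(\sigma_k;x\mid z)$.
\item\label{I3} (Pinsker's inequality.) If $I(x;y\mid z)\le\delta$, then $(x,y,z)$ is $\sqrt\delta$-close to the triple in which $y$ is redrawn from its conditional law given $z$.
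\item\label{I4} If $(x,z)$ and $(x',z')$ are $\eta$-close, then the conditional laws of $x$ and $x'$, given the same value of $z$ and $z'$, are $2\eta$-close on average over $z$. Undefined conditional laws may be chosen arbitrarily.
\end{enumerate}

Let $\nu,\nu'$ be distributions on a finite set $V$. A function $g\colon V^2\to[0,\infty)$ is \emph{$(\theta,\rho)$-spread} with respect to $(\nu,\nu')$ if, for independent $x\sim\nu$ and $y\sim\nu'$, we have $\E g(x,y)\ge1-\theta$ and
\[\E\bigl[g(x,y)1_X(x)1_Y(y)\bigr]\le(1+\theta)\nu(X)\nu'(Y)+\rho\qquad\text{for all }X,Y\subseteq V.\]

\begin{lemma}\label{lem:count}
For all $h$ and $\gamma\in(0,1)$ there are $\theta\in(0,1)$ and $c>0$ such that the following holds for every $M\ge2$ and $\rho=\exp(-c\log^2M)$. Let $H$ be a graph on $[h]$ and let $x_i\sim\nu_i$, $i\in[h]$, be independent elements of $V$. For each edge $ij$, let $g_{ij}\colon V^2\to[0,M]$ be $(\theta,\rho)$-spread with respect to $(\nu_i,\nu_j)$. Let $F$ be a product, over the non-edges $ij$, of $\{0,1\}$-valued functions of $(x_i,x_j)$. If $\E F>\gamma$, then some tuple $(x_1,\dots,x_h)$ satisfies $F=1$ and $g_{ij}(x_i,x_j)>0$ for all edges $ij$.
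\end{lemma}

Spread functions will arise from pairs whose mutual information cannot be decreased by conditioning.

\begin{lemma}\label{lem:spread}
Let $\eta,\rho\in(0,1)$, and let $(x,y)\in V^2$ have law $\pi$, with marginals $\eta^3$-close to $\nu$ and $\nu'$. Suppose that $I(x;y\mid s)\ge I(x;y)-\eta^3$ for every $s$ that is drawn from $(x,y)$ and takes at most $1+1/\rho$ values. Then there is a function $g$ that is $(21\eta,\rho)$-spread with respect to $(\nu,\nu')$, vanishes outside the support of $\pi$, and is bounded by $4\exp((I(x;y)+1)/\eta)$.
\end{lemma}
\begin{proof}
Let $\pi_1,\pi_2$ be the marginals of $\pi$. As long as possible, choose a rectangle $X_j\times Y_j$ whose part $P_j$ not covered by earlier rectangles satisfies
\[p_j:=\pi(P_j)>(1+\eta)\pi_1(X_j)\pi_2(Y_j)+\rho.\]
This stops after at most $1/\rho$ steps. Let $p=\sum_jp_j$ and $\lambda=\eta/4$. If $(x,y)\in P_j$, set $s=j$ with probability $\lambda$. In all other cases set $s=0$. We have
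\[I(x;y)-I(x;y\mid s)=I(s;x)+I(s;y)-I(s;x,y).\]
Expand each term on the right as an average of relative entropies over the values of $s$. The value $j\ge1$ contributes at least
\[\lambda p_j\Bigl(\log\frac1{\pi_1(X_j)}+\log\frac1{\pi_2(Y_j)}-\log\frac1{p_j}\Bigr)\ge\lambda p_j\eta/2.\]
Bounding relative entropy by $\chi^2$-divergence, the value $0$ contributes at least $-\lambda^2p(1-p)/(1-\lambda p)\ge-\lambda^2p$. Hence $p\eta^2/16\le\eta^3$, that is, $p\le16\eta$.

Delete all sets $P_j$ from $\pi$. Next delete the pairs on which $\log(\pi/(\pi_1\otimes\pi_2))$ exceeds $(I(x;y)+1)/\eta$. The positive part of this logarithm has $\pi$-mean at most $I(x;y)+1$, so these pairs have mass at most $\eta$. Finally, delete the rows where $\pi_1>(1+\eta)\nu$ and the columns where $\pi_2>(1+\eta)\nu'$. They have total mass at most $4\eta^2$. The remaining measure has mass at least $1-21\eta$, and gives each rectangle $X\times Y$ mass at most $(1+\eta)^3\nu(X)\nu'(Y)+\rho$. Its density with respect to $\nu\otimes\nu'$ is the required function.
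\end{proof}

\section{An embedding lemma}\label{sec:embed}

A \emph{coupling} on a graph $G$ is a pair $(x,y)$ of random vertices, each uniformly distributed. It is \emph{$(\ell,L,\delta)$-mixing} if $I(x;y)\le\ell$, and $I(\sigma;y)\le\delta$ for every $\sigma$ drawn from $x$ with $I(\sigma;x)\le L$.

A \emph{labelling} is a rule for drawing a random label from a vertex. A \emph{$q$-coloring} is a labelling with at most $q$ possible labels, which we then call colors. Given a coupling and a labelling, $\phi$ and $\psi$ always denote labels drawn independently from $x$ and $y$, respectively. We put
\[d(\chi,\chi')=\Pp\bigl[xy\in E(G)\mid\phi=\chi,\ \psi=\chi'\bigr],\]
and $d(\chi,\chi')=0$ if the condition has probability zero.

For $r\ge0$ we define a symmetric coupling $\Gamma_r=(x,x')$ as follows. Take a uniform vertex $x$. Draw $\psi_1,\dots,\psi_r$ independently from the law of $\psi$ given $x$. Then draw $x'$ from the law of $x$ given $\psi_1,\dots,\psi_r$. Informally, $x$ and $x'$ are two vertices with $r$ common out-neighbors.

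\begin{lemma}\label{lem:embed}
Let $H$ be a graph on $[h]$, $h\ge2$, with a fixed orientation that has no transitive triangle. Let $q\in\mathbb N$ and $\gamma\in(0,1)$. There are $\delta,K>0$ such that for every $\ell\ge1$, every $H$-free graph $G$, and every $(\ell,K\ell^8,\delta)$-mixing coupling on $G$, the following exist: a labelling with $I(\phi;x)\le K\ell^8$, random labels $\phi_i$ and vertices $x_i$ for $i\in[h]$, and random bits $z_{ij}$ for the arcs $ij$ of $H$, such that:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} The labels $\phi_i$ are independent copies of $\phi$. Given them, the bits $z_{ij}$ are independent with means $d(\phi_i,\phi_j)$.
\item\label{E2} If $ij$ is a non-edge and $i,j$ have exactly $r$ common out-neighbors, then $(x_i,x_j)$ is $\gamma$-close to $\Gamma_r$.
\item\label{E3} For every $q$-coloring, the tuple of colors of $x_1,\dots,x_h$ is $\gamma$-close to the tuple of colors of $h$ independent uniform vertices.
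\item\label{E4} The following event has probability at most $\gamma$: all bits $z_{ij}$ equal $1$, and for every non-edge $ij$ the vertices $x_i,x_j$ are distinct and non-adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall take $\delta\in(0,1)$ small in terms of $h,q,\gamma$. Throughout the proof, $O(\cdot)$ hides factors that depend only on $h$. By $o(1)$ we denote a quantity bounded by a function of $h,q,\delta$ that tends to $0$ with $\delta$, and \emph{close} means $o(1)$-close. Let $m=m_0\ell^2$, where the constant $m_0\ge1$ is chosen after $\delta$. No error term will depend on $m_0$. Put
\[\kappa=\frac{6\ell m}{\delta^2},\qquad\lambda_1=\frac\delta m,\qquad\lambda_2=\frac\delta\kappa,\qquad\lambda_3=\frac{\delta\lambda_2^2}{\ell},\qquad K=\frac{216m_0^2}{\delta^7}.\]

A \emph{system} consists of a labelling and a random variable $u$, called the \emph{key}. The key is drawn from $(x,y,\phi,\psi)$, and it must determine $\phi$, $\psi$, and whether $xy\in E(G)$. We associate with a system the quantities
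\[J=I(x;y\mid u),\qquad J_1=I(x,u;y\mid\psi),\qquad J_2=I(y,u;x\mid\phi),\qquad J_3=I(\phi;x),\]
and the \emph{potential} $J+\lambda_1J_1+\lambda_2J_2+\lambda_3J_3$. The system with constant labels, whose key records only adjacency, has potential at most $3(\ell+\log2)<6\ell$. Fix a system whose potential is at most $6\ell$ and within $\delta\lambda_2$ of the infimum. Then
\begin{equation}\label{eq:costs}
J\le6\ell,\qquad J_1\le\delta\kappa,\qquad J_1,J_2\le6\ell/\lambda_2,\qquad J_3\le6\ell/\lambda_3=K\ell^8.
\end{equation}
As the coupling is mixing, the last bound gives
\begin{equation}\label{eq:mix}
I(\phi;y,\psi)=I(\phi;y)\le\delta.
\end{equation}

The pairs $(x,\phi)$ and $(y,\psi)$ have the same law, and we call a sample from this law a \emph{labelled vertex}. From a labelled vertex $(v,\chi)$ we can draw an \emph{out-key}, using the law of $u$ given $(x,\phi)=(v,\chi)$. We can also draw an \emph{in-key}, using the law of $u$ given $(y,\psi)=(v,\chi)$.

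Let $\sigma_x$ consist of $2h$ out-keys and $2h$ in-keys drawn independently from $(x,\phi)$, and define $\sigma_y$ in the same way from $(y,\psi)$. Then $(\phi,\sigma_x)$ and $(\psi,\sigma_y)$ are the labels of $x$ and $y$ in a new labelling, which we call the \emph{refined} one. By \ref{I2} and \eqref{eq:costs}, its value $J_3'$ satisfies
\begin{equation}\label{eq:refine}
\lambda_3(J_3'-J_3)\le\lambda_3\cdot2h(J_1+J_2)\le24h\delta\lambda_2.
\end{equation}

\begin{claim}\label{clm:pin}
Any collection of at most $2h$ keys drawn independently from a labelled vertex is, jointly with the label, close to being conditionally independent given the label.
\end{claim}
\begin{proof}
Consider the refined labelling with the key $(u,\sigma_x,\sigma_y)$. By \ref{I1}, this system has
\[J'\le J,\qquad J_1'=J_1-I(x,u;\sigma_y\mid\psi),\qquad J_2'=J_2-I(y,u;\sigma_x\mid\phi).\]
Its potential is smaller than ours by at most $\delta\lambda_2$. Since $\lambda_1\ge\lambda_2$, inequality \eqref{eq:refine} shows that $I(u;\sigma_y\mid\psi)$ and $I(u;\sigma_x\mid\phi)$ are $O(\delta)$. So each key of the collection has conditional mutual information $O(\delta)$ with all the others. Apply \ref{I3} to one key at a time.
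\cqed\end{proof}

Let $P(\cdot\mid\chi,\chi')$ be the law of $u$ given $(\phi,\psi)=(\chi,\chi')$. If this condition has probability zero, let it be concentrated on a dummy key that records $\chi$, $\chi'$ and non-adjacency. A \emph{configuration} $\tau$ assigns a label $\phi_i$ to each vertex of $H$, and to each arc $ij$ a key $u_{ij}$ that records the labels $\phi_i,\phi_j$. To \emph{complete} a partial configuration, we draw the missing labels as independent copies of $\phi$, and then draw each missing key $u_{ij}$ independently from $P(\cdot\mid\phi_i,\phi_j)$. The \emph{ideal} configuration is the completion of the empty one.

The \emph{star model at $i$} is the following experiment. Take a labelled vertex $(v,\phi_i)$. Draw from it, independently, an out-key for each arc leaving $i$ and an in-key for each arc entering $i$. These keys determine the labels of the neighbors of $i$. Then complete the configuration. Let $\nu_i^\tau$ be the conditional law of $v$ given the resulting configuration $\tau$. It depends only on $\phi_i$ and on the keys of the arcs at $i$, and where it is undefined we choose it arbitrarily, subject to the same dependence.

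We can now define the random variables in the lemma. Let $\tau$ be ideal, let $x_i\sim\nu_i^\tau$ be independent given $\tau$, and let $z_{ij}$ be the adjacency bit recorded in $u_{ij}$. Then \ref{E1} holds by construction.

\begin{claim}\label{clm:star}
The pair $(\tau,v)$ in the star model at $i$ is close to $(\tau,x_i)$.
\end{claim}
\begin{proof}
It suffices to compare the laws of $\tau$. By Claim~\ref{clm:pin}, the keys at $i$ are close to being independent given $\phi_i$. By \eqref{eq:mix} and \ref{I3}, the two labels recorded in each of these keys are close to being independent. Given its two labels, the key has law $P$.
\cqed\end{proof}

\begin{claim}\label{clm:E23}
Properties \ref{E2} and \ref{E3} hold if $\delta$ is small enough.
\end{claim}
\begin{proof}
For \ref{E2}, let $\omega=(\phi_1,\dots,\phi_h)$. In the star model at $i$, let $R_i(\cdot\mid\omega)$ be the law of $v$ given the labels of $i$ and of its out-neighbors. By \eqref{eq:mix}, all the other labels are close to being independent of these labels and of $v$. So Claim~\ref{clm:star} and \ref{I4} show that the law of $x_i$ given $\omega$ is on average close to $R_i(\cdot\mid\omega)$. The same holds for $j$.

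As $ij$ is a non-edge, $x_i$ and $x_j$ depend on disjoint sets of keys, and so they are independent given $\omega$. At a cost of $o(1)$, we may therefore draw them independently from $R_i$ and $R_j$. After this change they are independent given the tuple $\chi$ of labels of the $r$ common out-neighbors, because $R_i$ and $R_j$ share no other label. Each of $(\chi,x_i)$ and $(\chi,x_j)$ is close to its counterpart in the star model, which has the law of $((\psi_1,\dots,\psi_r),x)$ from the definition of $\Gamma_r$. Now \ref{I4} gives \ref{E2}.

For \ref{E3}, fix a color and let $f(v)$ be the probability that $v$ receives it. In the star model at $i$, let $k$ be the tuple of keys at $i$, and let $k'$ be a second such tuple drawn independently from $(v,\phi_i)$. Let $a(\phi_i,k)$ be the sign of $\E[f\mid\phi_i,k]-\E[f\mid\phi_i]$, and put $\bar a=a-\E[a\mid\phi_i]$. By the Cauchy--Schwarz inequality and Claim~\ref{clm:pin},
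\[\E\bigl|\E[f\mid\phi_i,k]-\E[f\mid\phi_i]\bigr|=\E[f\bar a]\le\E\bigl|\E[\bar a\mid v,\phi_i]\bigr|\le\E\bigl[\bar a(\phi_i,k)\bar a(\phi_i,k')\bigr]^{1/2}=o(1).\]
Sum over the $q$ colors and use Claim~\ref{clm:star}. It follows that the law of the color of $x_i$ given $\tau$ is on average close to the law of the color of $x$ given $\phi=\phi_i$. The vertices $x_i$ are independent given $\tau$, and the labels $\phi_i$ are independent. This proves \ref{E3}.
\cqed\end{proof}

It remains to prove \ref{E4}. For this we need, for each arc $ij$, a way of generating the configuration from the coupling itself.

Let $Q(\cdot\mid\chi,v,\chi')$ be the law of $u$ given $(\phi,y,\psi)=(\chi,v,\chi')$, provided that this law is defined and has relative entropy at most $\kappa$ with respect to $P(\cdot\mid\chi,\chi')$. Otherwise let it be $P(\cdot\mid\chi,\chi')$. The mean of this relative entropy is $I(u;y\mid\phi,\psi)\le J_1\le\delta\kappa$. Hence
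\begin{equation}\label{eq:trunc}
\text{the second case applies to $(\phi,y,\psi)$ with probability at most $\delta$.}
\end{equation}
The \emph{simulation} for the arc $ij$ produces $(x,y,\tau)$ in four steps.
\begin{enumerate}[label=(S\arabic*)]
\item Sample $(x,y,u)$ from the system. Put $u_{ij}=u$, $\phi_i=\phi$ and $\phi_j=\psi$.
\item\label{S2} For every other arc at $j$, draw its key from $(y,\psi)$ as in the star model. For every arc at $i$ whose other end is neither $j$ nor a neighbor of $j$, draw its key from $(x,\phi)$ as in the star model.
\item\label{S3} Let $k$ be a common neighbor of $i$ and $j$. Since there is no transitive triangle, the arcs are $jk$ and $ki$. The label $\phi_k$ is already recorded in $u_{jk}$. Draw $u_{ki}$ from $Q(\cdot\mid\phi_k,x,\phi)$, independently for different $k$.
\item Complete the configuration.
\end{enumerate}
Let $\alpha$ denote the keys drawn from $(y,\psi)$ in \ref{S2}. Let $\beta$ denote the remaining keys drawn in \ref{S2} and \ref{S3}. By \ref{I1},
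\begin{equation}\label{eq:chain}
J=I(\alpha;x\mid u)+I(\beta;y\mid u,\alpha)+I(x;y\mid\tau).
\end{equation}

\begin{claim}\label{clm:stable}
In the simulation, $I(x;y\mid\tau,s)\ge J-O(\delta)$ for every $s$ that is drawn from $(x,y,\tau)$ and takes at most $\exp(m)$ values.
\end{claim}
\begin{proof}
Extend the two tuples of keys from \ref{S2} to $\sigma_x$ and $\sigma_y$ by drawing further keys. Consider the refined labelling with the key $(\tau,s,\sigma_x,\sigma_y)$. By \ref{I1}, this system has $J'\le I(x;y\mid\tau,s)$.

Including $s$ raises any mutual information by at most $m$. Given $(x,u,\sigma_y)$, the rest of $(\tau,\sigma_x)$ is generated without reference to $y$. Therefore
\[J_1'\le m+I(x,u;y\mid\psi,\sigma_y)\le J_1+m.\]
Let $w$ denote the keys drawn in \ref{S3}. Each of them is drawn from a law whose relative entropy with respect to a law determined by $(u,\sigma_y)$ is at most $\kappa$. The completion depends only on labels. Therefore
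\[J_2'\le m+I(y,u;x\mid\phi,\sigma_x)+I(w;x\mid y,u,\sigma_x,\sigma_y)\le J_2+m+h\kappa.\]
Together with \eqref{eq:refine}, this shows that the last three terms of the potential grow by $O(\delta)$ in total. The potential cannot drop by more than $\delta\lambda_2$, so $J'\ge J-O(\delta)$.
\cqed\end{proof}

\begin{claim}\label{clm:sim}
In the simulation, $(\tau,x)$ is close to $(\tau,x_i)$, and $(\tau,y)$ is close to $(\tau,x_j)$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:stable} with constant $s$, the first two terms on the right of \eqref{eq:chain} are $O(\delta)$.

Consider $(\tau,x)$. As $I(\alpha;x\mid u)=O(\delta)$, at a cost of $o(1)$ we may draw $\alpha$ from its law given $u$. The triple $(y,u,\alpha)$ is distributed exactly as in the star model at $j$. So by Claim~\ref{clm:star} and \ref{I4}, at a further cost of $o(1)$ we may generate $\alpha$ as in a completion: first its new labels, independently of $(x,u)$, and then its keys according to $P$.

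After this change, for each common neighbor $k$ the label $\phi_k$ is independent of $(x,\phi)$. By \eqref{eq:mix}, the triple $(\phi_k,x,\phi)$ is then close to $(\phi,y,\psi)$. By \eqref{eq:trunc}, drawing $\phi_k$ and $u_{ki}$ amounts, up to $o(1)$, to drawing an in-key from $(x,\phi)$. These choices are independent, given $(x,\phi)$, of one another and of the other keys at $i$. We have thus arrived at the star model at $i$, and Claim~\ref{clm:star} gives the first assertion.

The law of $y$ given $(u,\alpha)$ is exactly $\nu_j^\tau$. Since $I(\beta;y\mid u,\alpha)=O(\delta)$ and the completion depends only on labels, the law of $y$ given $\tau$ is on average close to $\nu_j^\tau$. By the first assertion, $\tau$ is close to ideal. This gives the second assertion.
\cqed\end{proof}

Let $\pi_{ij}^\tau$ be the law of $(x,y)$ given $\tau$ in the simulation for $ij$. We assert that with probability $1-o(1)$ over the ideal $\tau$, the following hold for every arc $ij$:
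\begin{itemize}
\item $\pi_{ij}^\tau$ is defined, and its marginals are close to $\nu_i^\tau$ and $\nu_j^\tau$;
\item its mutual information is at most $\ell/\sqrt\delta$; and
\item conditioning on a variable with at most $\exp(m)$ values lowers this mutual information by $o(1)$.
\end{itemize}
By Claim~\ref{clm:sim} it suffices to check each statement, for a given arc, with $\tau$ drawn from the simulation. All three then follow by Markov's inequality. For the first we use Claim~\ref{clm:sim} and \ref{I4}. For the second we use $I(x;y\mid\tau)\le J\le6\ell$. For the third we apply Claim~\ref{clm:stable}, choosing the best variable $s$ separately for each $\tau$.

Take $\theta$ and $c$ from Lemma~\ref{lem:count} for $h$ and $\gamma/2$, and put $\eta=\theta/21$. Choose $\delta$ so small that Claim~\ref{clm:E23} applies and the $o(1)$ terms in the assertion above are at most $\min(\eta^3,\gamma/2)$. Let
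\[M=4\exp\bigl((\ell/\sqrt\delta+1)/\eta\bigr)\qquad\text{and}\qquad\rho=\exp(-c\log^2M).\]
Since $\log M$ is at most a constant multiple of $\ell$, we can choose $m_0$, independently of $\ell$, so that $\exp(m)\ge1+1/\rho$.

Suppose that $\tau$ has the three listed properties and that all bits $z_{ij}$ equal $1$. Then every $\pi_{ij}^\tau$ is supported on edges of $G$. Lemma~\ref{lem:spread} turns these laws into $(\theta,\rho)$-spread functions that are bounded by $M$ and supported on edges. Let $F$ indicate that $x_i,x_j$ are distinct and non-adjacent for all non-edges $ij$. If $\E[F\mid\tau]>\gamma/2$, then Lemma~\ref{lem:count} produces an induced copy of $H$ in $G$, which is impossible. This proves \ref{E4}.
\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

We first show that the absence of anticomplete pairs yields a mixing coupling.

\begin{lemma}\label{lem:coupling}
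Let $\eps\in(0,1/4)$, and let $a,t,n$ be positive integers with $(2a)^{t+1}\le\eps n$. Suppose that an $n$-vertex graph $G$ has no anticomplete pair with $|A|\ge\eps n$ and $|B|\ge a$. Then there is a coupling on $G$ such that $\Pp[xy\in E(G)]\ge1-4\sqrt\eps$, and $I(\sigma;y)\le I(\sigma;x)/t$ for every $\sigma$ drawn from $x$.
\end{lemma}
\begin{proof}
Let $V=V(G)$. Call a vertex \emph{bad} for $X\subseteq V$ if it has fewer than $|X|/(2a)$ neighbors in $X$. If $|X|\ge a$, then fewer than $4\eps n$ vertices are bad for $X$. Indeed, each bad vertex has no neighbor in a random $a$-subset of $X$ with probability at least $1/2$. So otherwise some $a$-subset would be anticomplete to at least $2\eps n-a\ge\eps n$ other vertices.

Put $\eta=2\sqrt\eps$. Say that a vertex \emph{fits} a tuple $(y_1,\dots,y_t)\in V^t$ if it is adjacent to at least $(1-\eta)t$ of the entries. Let $|X|\ge\eps n$, and reveal a uniformly random tuple entry by entry. Whenever the new entry is not bad for the current set $X$, replace $X$ by its intersection with the neighborhood of that entry. The size of $X$ never falls below $a$, so the expected number of bad entries is at most $4\eps t=\eta^2t$. Hence, with probability at least $1-\eta$, some vertex of the original set $X$ fits the tuple.

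It follows that for every $X\subseteq V$, the tuples fitted by a vertex of $X$ have density at least $|X|/n-\eta$. By the max-flow min-cut theorem, a uniform vertex $x$ and a uniform tuple can be sampled jointly so that $x$ fits the tuple with probability at least $1-\eta$. Let $y=y_k$ for an independent uniform $k\in[t]$. Then $\Pp[xy\in E(G)]\ge(1-\eta)^2\ge1-4\sqrt\eps$. As the entries are independent,
\[I(\sigma;y)\le\frac1t\sum_{k=1}^tI(\sigma;y_k)\le\frac1tI(\sigma;y_1,\dots,y_t)\le\frac1tI(\sigma;x).\qedhere\]
\end{proof}

One difficulty remains. Even in a sparse graph, the couplings $\Gamma_r$ may be concentrated on edges, and then \ref{E4} gives no contradiction. However, these couplings are symmetric, so they mix in both directions. We handle them by a second application of Lemma~\ref{lem:embed}.

From now on, fix a triangle-cyclic graph $H$ on $[h]$ together with an orientation without transitive triangles. We may assume that $h\ge2$. Put $\gamma_0=\frac12\binom{4^h}{h}^{-1}$.

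\begin{lemma}\label{lem:sym}
For every $\theta\in(0,1)$ there are $q,K,\eps,\delta>0$ such that the following holds. Let $G$ be an $\eps$-sparse $H$-free graph with at least $1/\eps$ vertices, let $\ell\ge1$, and let $(x,y)$ be a symmetric $(\ell,K\ell^8,\delta)$-mixing coupling on $G$. Then there are a $q$-coloring and a symmetric set $W$ of pairs of colors such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item with probability at most $2\theta$, we have $xy\in E(G)$ and the colors of $x,y$ form a pair in $W$;
\item with probability at least $\gamma_0$, the colors of $h$ independent uniform vertices are pairwise in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=\theta^{h^2}\gamma_0/2$ and $\gamma=\eps=\xi/(5h^2)$. Take $q$ from Theorem~\ref{thm:fk} for $H$ and $\xi$. Apply Lemma~\ref{lem:embed} with this $\gamma$ and with one color, and decrease its $\delta$ so that $\sqrt{h\delta}\le\gamma$.

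By symmetry, $I(\psi;x)\le\delta$. By \ref{I2}, each $\Gamma_r$ with $r\le h$ has mutual information at most $h\delta$, so it is $\gamma$-close to a pair of independent vertices. By \ref{E2}, for a non-edge $ij$ the vertices $x_i,x_j$ are equal or adjacent with probability at most $2\gamma+2\eps$. The function $d$ is symmetric, and \ref{E1} and \ref{E4} give
\[t(H,d)=\Pp[\text{all }z_{ij}=1]\le\gamma+h^2(2\gamma+2\eps)\le\xi.\]
Partition the labels according to Theorem~\ref{thm:fk}, and color a vertex by the part that contains its label. Let $W$ consist of the pairs of parts on which $d'<\theta$. Since $(\phi,\psi)$ is $\sqrt\delta$-close to an independent pair, the probability in (a) is at most $\theta+\sqrt\delta\le2\theta$.

As $t(H,d')\le2\xi$, the probability that no two of $h$ independent colors form a pair in $W$ is at most $2\xi/\theta^{h^2}=\gamma_0$. By Ramsey's theorem, among any $4^h$ colors there are $h$ whose pairs are all in $W$ or all outside $W$. So for $h$ independent colors, the probabilities of these two outcomes add up to at least $2\gamma_0$. This proves (b).
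\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $\theta=\gamma=\gamma_0/(100h^3)$. Take $q,K_1,\eps_1,\delta_1$ from Lemma~\ref{lem:sym} for $\theta$. Then take $K_2,\delta_2$ from Lemma~\ref{lem:embed} for $q$ and $\gamma$. Put
\[K=\max(K_2,\,K_1h^8+h),\qquad\delta=\min(\delta_2,\,\delta_1/h,\,\gamma^2),\qquad\eps=\min\bigl(\eps_1,\,\gamma^2,\,\tfrac14(\delta/K)^{1/9}\bigr).\]
Let $G$ be an $\eps$-sparse $H$-free graph on $n$ vertices, where $n$ is large. Set
\[\ell=(\delta K^{-1}\log n)^{1/9},\qquad t=\lceil(\log n)/\ell\rceil,\qquad a=\lceil\exp(\ell/4)\rceil.\]
Then $(2a)^{t+1}\le\eps n$, $t\ge K\ell^8/\delta$, and $a\ge\exp(\eps(\log n)^{1/9})$.

Suppose that $G$ has no anticomplete pair with $|A|\ge\eps n$ and $|B|\ge a$. Take the coupling from Lemma~\ref{lem:coupling}. The choice $\sigma=x$ shows that $I(x;y)\le\ell$, so the coupling is $(\ell,K\ell^8,\delta)$-mixing. Apply Lemma~\ref{lem:embed} to it. We obtain a labelling, and hence the couplings $\Gamma_r=(x,x')$.

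Let $r\le h$. By \ref{I2}, we have $I(x;x')\le I(x;\psi_1,\dots,\psi_r)\le h\ell$. Let $\sigma$ be drawn from $x$ with $I(\sigma;x)\le K_1(h\ell)^8$. For every $k\le r$, the tuple $(\sigma,\psi_1,\dots,\psi_{k-1})$ is drawn from $x$ and has mutual information at most $K\ell^8$ with $x$. Hence
\[I(\sigma;x')\le I(\sigma;\psi_1,\dots,\psi_r)\le\sum_{k=1}^rI(\sigma,\psi_1,\dots,\psi_{k-1};\psi_k)\le h\delta\le\delta_1.\]
By convexity, the uniform mixture of $\Gamma_0,\dots,\Gamma_h$ is a symmetric $(h\ell,K_1(h\ell)^8,\delta_1)$-mixing coupling. Apply Lemma~\ref{lem:sym} to this mixture to get a $q$-coloring and a set $W$.

By \ref{E3}, the colors of $x_1,\dots,x_h$ are pairwise in $W$ with probability at least $\gamma_0-\gamma$. We now bound the ways in which the event in \ref{E4} can still fail.
\begin{itemize}
\item For a non-edge $ij$, the probability that $x_i,x_j$ are adjacent and have colors in $W$ is at most $\gamma+2(h+1)\theta$, by \ref{E2} and Lemma~\ref{lem:sym}(a).
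\item For a non-edge $ij$, we have $\Pp[x_i=x_j]\le\gamma+(h\ell+1)/\log n\le2\gamma$, by \ref{E2} and Fano's inequality.
\item For an arc $ij$, we have $\Pp[z_{ij}=0]\le4\sqrt\eps+\sqrt\delta\le5\gamma$, by \ref{E1} and since $(\phi,\psi)$ is $\sqrt\delta$-close to an independent pair.
\end{itemize}
So the event in \ref{E4} has probability at least $\gamma_0-\gamma-h^2(2h+10)\gamma>\gamma$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of part \textup{(i)}]
Let $H_1,H_2$ be triangle-cyclic graphs such that $\Cc$ omits $H_1$ and the complement of $H_2$. Let $\eps$ be the smaller of the two constants that Lemma~\ref{lem:sparse} provides for $H_1$ and $H_2$. By Theorem~\ref{thm:rodl}, every $G\in\Cc$ has an induced subgraph $G'$ of linear size such that $G'$ or its complement is $\eps$-sparse. Now $G'$ is $H_1$-free and its complement is $H_2$-free. So Lemma~\ref{lem:sparse} applies to one of these two graphs, and gives the required pure pair.
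\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Complementation preserves pure pairs, so it suffices to construct a suitable triangle-cyclic graph. Put
\[s=\lceil32\eps^{-1}\log n\rceil,\qquad R=\lceil8s^2/\eps\rceil,\qquad b=\lceil16R/(\eps s)\rceil=O(\eps^{-3}\log n).\]
Give each of $n$ vertices $v$ a \emph{pointer} $p(v)\in[R]$, using each value at most $2n/R$ times. Also give it a list $T_v$ of $s$ independent uniform elements of $[R]$. Draw an arc from $v$ to $w$ if
\[p(w)\in T_v\qquad\text{and}\qquad T_v\cap T_w=\emptyset,\]
and let $G$ be the underlying graph. Any two in-neighbors of $w$ have $p(w)$ on their lists, so they are non-adjacent. Hence, keeping one arc for each edge gives an orientation of $G$ without transitive triangles.

Fix a set $B$ of $b$ vertices. The probability that their lists together miss at least $\eps R/8$ values is at most $2^R\exp(-\eps sb/8)\le n^{-2b}$. If they miss fewer, then at most $\eps n/4$ vertices have a missed pointer. Condition on the lists of $B$. For every $w\notin B$ whose pointer is not missed, fix $v\in B$ with $p(w)\in T_v$. Then $w$ is adjacent to $v$ unless $T_w$ meets $T_v$. These exceptional events are independent, and each has probability at most $s^2/R\le\eps/8$. By Hoeffding's inequality, more than $\eps n/2$ of them occur with probability at most $\exp(-\eps^2n/4)$.

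A union bound over the at most $n^b$ choices of $B$ shows that, with probability tending to $1$, there is no anticomplete pair with $|A|\ge\eps n$ and $|B|\ge b$. Out-degrees are at most $2sn/R=o(n)$. Each in-degree is dominated by a binomial variable with mean $sn/R=o(n)$. So with probability tending to $1$, all degrees are below $\eps n$, and then there is no complete pair of these sizes either.
\end{proof}

\section{Negative example}\label{sec:example}

We combine the preceding construction with a second one that removes the directed triangles. In this section, $\mu$ denotes the uniform measure on the finite set at hand.

Call a relation $\to$ from $U$ to $W$ \emph{$(\Delta,p,\eta)$-dispersing} if the following holds for every $U'\subseteq U$ with $\mu(U')\ge e^{-\Delta}$: all but an $\eta$-fraction of the elements $w\in W$ satisfy $\mu\{u\in U':u\to w\}\ge p\mu(U')$. This is implied by the following condition.
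\begin{enumerate}[label=($*$)]
\item For every $W'\subseteq W$ with $\mu(W')\ge\eta$, the elements $u$ with $\mu\{w\in W':u\to w\}<2p$ have measure less than $e^{-\Delta}/2$.
\end{enumerate}
Indeed, if the set $W'$ of exceptions for $U'$ had measure more than $\eta$, then by Markov's inequality at least half of $U'$ would consist of such elements $u$.

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Let $k=\lceil(2\log n)^{1/3}\rceil$, and let $q$ be a power of two with $k^8\le q<2k^8$. Put
\[N=2k^2,\qquad s=k^5,\qquad R=4ks^2,\qquad\eta=1/k,\qquad p=q^{-3k^2},\qquad\Delta=k^3.\]
We use four sets.
\begin{itemize}
\item $X$ is the set of $k$-tuples of points of $\F_q^N$.
\item $Y$ is the set of affine subspaces of $\F_q^N$ of dimension $k^2$.
\item $Z$ is the set of pairs $(M,S)$, where $M\colon\F_q^N\to\F_q^k$ is linear and surjective, and $S$ is a list of $s$ tuples, each consisting of $k$ points of $\F_q^k$.
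\item $P=[R]\times[R]^s$.
\end{itemize}
Write $x\to y$ if some point of $x$ lies in $y$. Write $y\to(M,S)$ if $M(y)$ contains no point occurring in $S$. Write $(M,S)\to x$ if the image of the tuple $x$ under $M$ is on the list $S$. Clearly there is no cycle $x\to y\to z\to x$. On $P$, write $(i,T)\to(i',T')$ if $i'\in T$ and $T\cap T'=\emptyset$.

\begin{claim}\label{clm:four}
For large $k$, each of these four relations satisfies $(*)$.
\end{claim}
\begin{proof}
Fix a subset $W'$ of the target set with $\mu(W')\ge\eta$.

\emph{From $X$ to $Y$.} Call a point \emph{poor} if the members of $W'$ containing it have measure less than $2p$. Let $\beta$ be the density of poor points. The members of $W'$ that contain a poor point have measure at most $2pq^N<\eta/2$. Distinct points lie in a random $y$ with non-positive correlation. So by Chebyshev's inequality, $y$ contains no poor point with probability at most $1/(\beta q^{k^2})$. Hence $\beta\le2kq^{-k^2}$. The tuples that consist only of poor points have measure $\beta^k<e^{-\Delta}/2$, as required.

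\emph{From $Y$ to $Z$.} Call $M$ \emph{good} if $(M,S)\in W'$ for at least an $\eta/2$-fraction of the lists $S$. Good maps have measure at least $\eta/2$. Call a nonzero linear functional on $\F_q^N$ \emph{poor} if the good maps that have it in their row space have measure less than $8p/\eta$. Let $\beta$ be the density of poor functionals. We repeat the previous argument in projective space, where a row space has at least $q^{k-1}$ points. Since $8pq^N/\eta<\eta/4$, it gives $\beta\le4kq^{1-k}$.

The functionals that are constant on a random $y$ form a uniformly random subspace of dimension $k^2$. Exposing a random basis vector by vector, we see that all its nonzero members are poor with probability at most $(2\beta)^{k^2}<e^{-\Delta}/2$. For every other $y$, the image $M(y)$ is a proper affine subspace for a set of good maps $M$ of measure at least $8p/\eta$. A random list $S$ meets such an image with probability at most $sk/q\le\eta/4$. So $y$ is related to a subset of $W'$ of measure at least $2p$.

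\emph{From $Z$ to $X$.} Fix $M$. At least an $\eta/2$-fraction of the $q^{k^2}$ tuples have the property that $W'$ contains at least an $\eta/2$-fraction of their preimage. One such tuple on the list $S$ contributes measure at least $\eta q^{-k^2}/2\ge2p$. The list contains none with probability at most $e^{-\eta s/2}<e^{-\Delta}/2$.

\emph{From $P$ to $P$.} At least an $\eta/2$-fraction of the values $i'$ satisfy $(i',T')\in W'$ for at least an $\eta/2$-fraction of the lists $T'$. One such value on the list $T$ contributes measure at least $(\eta/2-s^2/R)/R\ge2p$. Again, the list contains none with probability at most $e^{-\eta s/2}$.
\cqed\end{proof}

Let $\Omega=X\times Y\times Z\times P$. Put an arc from $(x,y,z,w)$ to $(x',y',z',w')$ if
\[x\to y',\qquad y\to z',\qquad z\to x',\qquad w\to w'.\]
The first three conditions exclude directed triangles. The fourth excludes loops and, as in Section~\ref{sec:main}, transitive triangles. So the underlying graph is triangle-free.

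A $(\Delta,p,\eta)$-dispersing relation remains $(\Delta-1,p/4,2\eta)$-dispersing when irrelevant coordinates are added to its domain. Indeed, given $U'$, the fibers of measure at least $\mu(U')/2$ carry at least half of $U'$. By Markov's inequality, all but a $2\eta$-fraction of the targets are exceptional for at most half of this mass.

Apply this observation to the four conditions in turn, revealing one coordinate of the head each time. Since $\Delta-1-3\log(4/p)\ge k^3/2\ge\log n$, the arcs of $\Omega$ form a $(\log n,p_0,8\eta)$-dispersing relation, where $p_0=(p/4)^4$.

Let the vertices of $G$ be $n$ independent uniform samples from $\Omega$, with adjacency inherited from the underlying graph. Put $f=\lceil(\log n)/p_0\rceil+1$ and $b=\lceil f\log n\rceil$, so that $b=\exp(O(k^2\log k))=n^{o(1)}$. For a set $F$ of at most $f$ vertices, let $\Omega_F$ consist of the points of $\Omega$ that send no arc to $F$. With probability tending to $1$, the following hold for all such $F$.
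\begin{itemize}
\item If $\mu(\Omega_F)\ge1/n$, then all but $16\eta n$ vertices $v\notin F$ satisfy $\mu(\Omega_{F\cup\{v\}})\le(1-p_0)\mu(\Omega_F)$.
\item If $\mu(\Omega_F)<1/n$, then fewer than $b$ vertices outside $F$ lie in $\Omega_F$.
\end{itemize}
To see this, condition on the samples in $F$. The first statement then fails with probability at most $e^{-\eta n}$, by the Chernoff bound, and the second with probability at most $1/b!$. There are at most $n^{2f}$ choices of $F$.

Fix an outcome with both properties, and let $(A,B)$ be an anticomplete pair with $|A|\ge17\eta n$. By the first property, we can greedily choose $F\subseteq A$ with $|F|\le f$ and $\mu(\Omega_F)<1/n$. All of $B$ lies in $\Omega_F$, so $|B|<b$. Finally, suppose that $(A,B)$ is a complete pair with $B\ne\emptyset$ and $|A|\ge40\eta n$. Then $A$ is independent, and splitting it in half gives an anticomplete pair that we have just excluded.
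\end{proof}

\appendix
\section{Counting with spread functions}\label{app:count}

We follow the approach of~\cite{KLM,FHHK}, and include the details because we need to allow the factor $F$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Put $\zeta=\gamma/(8h)$ and $L=\lceil(8h/\zeta)^2\rceil$. Let $\theta$ be small in terms of $h$ and $\gamma$, and in particular such that $\theta':=2\sqrt\theta\le1/(4L)$. Let $k$ be the least even integer with $2^k\ge(2M)^{h^2}/\zeta$. Since $k=O(\log M)$, we can choose $c$ so that
\begin{equation}\label{eq:rho}
4Lk\rho\,(2M)^{2Lk}\le\theta.
\end{equation}

Regard the function of an edge $ij$ with $i<j$ as a function of $(x_i,x_j)$. Call $x_i$ \emph{low} for this edge if $\E_{x_j}g_{ij}<1-\sqrt\theta$. If $\lambda$ is the measure of the low elements, then spreadness gives $1-\theta\le(1-\sqrt\theta)\lambda+(1+\theta)(1-\lambda)+\rho$. Thus $\lambda\le3\sqrt\theta$. Define $\hat g_{ij}=1$ if $x_i$ is low, and $\hat g_{ij}=g_{ij}/\E_{x_j}g_{ij}$ otherwise. Then $\hat g_{ij}$ is bounded by $2M$, is $(\theta',2\rho)$-spread, and satisfies $\E_{x_j}\hat g_{ij}=1$ for every $x_i$.

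We begin with an upper bound. By decomposing into level sets, for all nonnegative functions $\alpha,\beta$ we have
\[\E[\hat g_{ij}\,\alpha(x_i)\beta(x_j)]\le(1+\theta')\,\E\alpha\,\E\beta+2\rho\|\alpha\|_\infty\|\beta\|_\infty.\]
Consider any simple graph with $r\le2Lk$ edges. Suppose that its vertices carry independent variables, and that each edge carries one of the functions $\hat g_{ij}$, with the matching distributions at its ends. Let $\Phi$ be a product of $[0,1]$-valued functions of single vertices and of non-adjacent pairs. If we fix all variables except the two ends of one edge, then the other factors split as $\alpha\cdot\beta$. Removing the edges one at a time and using \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:upper}
\E\Bigl[\Phi\prod\hat g\Bigr]\le(1+\theta')^r(\E\Phi+\theta).
\end{equation}
In particular, $\E\prod\hat g\le2^{k+1}$ for every such graph.

Next we prove a lower bound for $H$. Fix a vertex $j$, and write $x=x_j$. Let $\hat g_1(y_1,x),\dots,\hat g_r(y_r,x)$ be the functions of the edges that join $j$ to smaller vertices. For $p\le r$, put $G_p=\hat g_p-1$ and $R_p(y,y')=\E_xG_p(y,x)G_p(y',x)$. All moments of $R_p$ are nonnegative, because
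\[\E R_p^{\,a}=\E_{x^1,\dots,x^a}\Bigl(\E_y\prod_{b=1}^aG_p(y,x^b)\Bigr)^2.\]
Moreover, $1+R_p=\E_x\hat g_p(y,x)\hat g_p(y',x)$. The binomial theorem and \eqref{eq:upper} for $K_{2,Lk}$ therefore give
\[L^k\,\E R_p^{\,k}\le\binom{Lk}{k}\E R_p^{\,k}\le\E(1+R_p)^{Lk}\le2^{k+1}.\]
Let $Z=\E_x\prod_{p\le r}\hat g_p(y_p,x)$. Then $Z-1=\sum_{p\le r}D_p$, where $D_p=\E_x[G_p\prod_{p'<p}\hat g_{p'}]$. Expand $\E D_p^k$ using $k$ independent copies of $x$, and apply the Cauchy--Schwarz inequality in these copies. Using \eqref{eq:upper} for $K_{2(p-1),k}$, we get
\[\E D_p^k\le\bigl(\E R_p^{\,k}\bigr)^{1/2}\bigl(2^{k+1}\bigr)^{1/2}\le2^{k+1}L^{-k/2}.\]
Hence $\|Z-1\|_k\le4h/\sqrt L\le\zeta/2$, and so $\Pp[|Z-1|>\zeta]\le2^{-k}$.

Let $N_j$ be the mean of the product of the functions $\hat g$ over the edges of $H$ inside $[j]$. Then $N_0=1$ and
\[N_j\ge(1-\zeta)\bigl(N_{j-1}-(2M)^{h^2}2^{-k}\bigr)\ge(1-\zeta)N_{j-1}-\zeta.\]
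Thus $N_h\ge1-2h\zeta=1-\gamma/4$.

Finally, let $F'$ be the product of $F$ and of the indicators that $x_i$ is not low for $ij$, taken over all edges $ij$ with $i<j$. Then $\E F'\ge\gamma-3h^2\sqrt\theta$. Write $F'=f_1\cdots f_a$ with $a\le h^2$ indicator factors, so that $1-F'=\sum_bf_1\cdots f_{b-1}(1-f_b)$. Applying \eqref{eq:upper} to each summand, we see that for small $\theta$,
\[\E\Bigl[(1-F')\prod\hat g_{ij}\Bigr]\le(1+\theta')^{h^2}\bigl(1-\E F'+h^2\theta\bigr)\le1-\gamma/2<N_h.\]
So $F'\prod\hat g_{ij}>0$ for some tuple. For this tuple, $F=1$ and all $g_{ij}$ are positive.
\end{proof}

\end{document}
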